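\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}
\def\N{\mathbb N}
\def\K{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Universal graphs with a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs; universal graphs; forbidden minor; decidability}

\begin{document}

\begin{abstract}
We characterise the finite graphs $X$ for which some countable $X$-minor-free graph contains every countable $X$-minor-free graph as an induced subgraph, and we show that this property of $X$ is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite graph. A countable $X$-minor-free graph $\Gamma$ is \emph{weakly universal} if it contains a copy of every countable $X$-minor-free graph, and \emph{strongly universal} if all these copies can be chosen induced. Krill \cite{krill} proved that a strongly universal graph exists when $X$ is a cycle, a union of two cycles meeting in exactly one edge, or a wheel. We give a necessary and sufficient condition on $X$, which compares two ways of repeating a finite graph.

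A \emph{segment of order $k\geq1$} is a finite graph $B$ with two tuples of vertices $(a_1,\dots,a_k)\neq(b_1,\dots,b_k)$, its \emph{left} and \emph{right roots}, such that
\begin{itemize}
\item[(S1)] $B$ contains disjoint, possibly trivial, paths $P_1,\dots,P_k$, where $P_i$ joins $a_i$ to $b_i$;
\item[(S2)] the \emph{interior} $B-\{a_1,\dots,a_k\}$ is connected and contains a neighbour of each $a_i$;
\item[(S3)] if $k=1$, then $B$ is not itself an $a_1$--$b_1$ path.
\end{itemize}
The segment $B^n$ consists of $n$ copies of $B$ in series, the right roots of each copy being the left roots of the next. If $H$ is a graph with $k$ roots, then $H\oplus B$ is obtained by identifying these with the left roots of $B$. Likewise, $H\oplus B\oplus B$ has two copies of $B$ attached in parallel.

\begin{theorem}\label{main}
The following are equivalent for every finite connected graph $X$.
\begin{enumerate}
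\item[(i)] There is a strongly universal $X$-minor-free graph.
\item[(ii)] Whenever $B$ is a segment of order $k$ and $H$ is a finite graph with $k$ roots such that $H\oplus B^n$ is $X$-minor-free for all $n$, the graph $H\oplus B\oplus B$ is $X$-minor-free too.
\end{enumerate}
Moreover, there is an algorithm which decides, given $X$, whether these statements hold.
\end{theorem}

Disconnected graphs $X$ are easy to handle (Remark \ref{disconnected}). For several families of graphs we can state the answer explicitly. Recall that a \emph{caterpillar} is a tree in which some path meets every edge.

\begin{theorem}\label{explicit}
Let $X$ be a finite graph.
\begin{enumerate}
\item[(a)] If $X$ is planar and $q$-connected, where $q\geq2$, and deleting some $q-1$ vertices of $X$ leaves a path, then there is a strongly universal $X$-minor-free graph.
\item[(b)] If $X$ is a tree, then there is a strongly universal $X$-minor-free graph if and only if $X$ is a caterpillar with a vertex whose deletion leaves a disjoint union of paths.
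\item[(c)] If $X$ is 5-connected, then there is not even a weakly universal $X$-minor-free graph.
\end{enumerate}
\end{theorem}

\noindent Part (a) contains the three families of \cite{krill}, the first of which goes back to Komj\'ath, Mekler and Pach \cite{kmp}. It also covers all fans and all double wheels. It further covers the triangular prism and $K_5$ minus an edge, for which weakly universal graphs were known (see \cite{krill}).

The corresponding problem for a forbidden subgraph was solved for 2-connected graphs by F\"uredi and Komj\'ath \cite{fk}, and for trees by Cherlin, Shelah and Tallgren \cite{cs,ct}. Its decidability in general is posed as an open problem in \cite{cs}. Theorem \ref{main} solves the analogous decision problem for minors and strong universality.

On the negative side, Diestel, Halin and Vogler \cite{dhv} ruled out a weakly universal $K_r$-minor-free graph for $r\geq5$. Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{huynh} proved that a countable graph containing all countable planar graphs has a $K_{\aleph_0}$ minor, which rules out every non-planar $X$. Krill \cite[Conjecture 1.2]{krill} conjectured that, for finite connected $X$, the existence of either kind of universal graph is equivalent to the planarity of $X$. Two older results already contradict this in low connectivity. By Diestel \cite{diestel85}, the graph $K_{2,3}$, whose minors and subdivisions occur in the same graphs, admits a weakly but no strongly universal graph. By Cherlin and Shelah \cite{cs}, the claw with each edge subdivided once, which is a minor only where it is a subgraph, admits neither. Theorem \ref{explicit}(c) shows that the conjecture also fails for all planar graphs of the highest possible connectivity. Theorem \ref{main} gives the condition that replaces planarity.

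We outline the proof of Theorem \ref{main}. Call a pair $(H,B)$ violating (ii) an \emph{obstruction}. Both directions study the vertices of an $X$-minor-free graph that cannot be multiplied infinitely often. This is an adaptation of the algebraic closure method of Cherlin, Shelah and Shi \cite{css}, which we combine with the folios of Robertson and Seymour \cite{rs13}.

If there is no obstruction, these vertices induce a finite graph with finitely many rays attached. There are only countably many such pieces, and we glue them together along a tree. If there is an obstruction, we choose it maximal and insert further graphs between $H$ and $B$. A universal graph would have to contain infinitely many different insertions at the same place, and from these we obtain an insertion that is known to be impossible.

\section{Preliminaries}

We use the notation of \cite{diestelbook}. Graphs are simple and countable. Until the closing remarks, $X$ is a fixed finite connected graph, \emph{free} means $X$-minor-free, and a \emph{universal graph} is a strongly universal $X$-minor-free graph.

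\subsection{Minors}

An \emph{embedding} is an isomorphism onto a subgraph, not necessarily induced. A \emph{model} of $G$ in $G'$ consists of disjoint connected \emph{branch sets} in $G'$, one for each vertex of $G$, such that adjacent vertices have adjacent branch sets. A graph is free if and only if its finite subgraphs are.

Two distinct vertices are \emph{$\omega$-linked} if infinitely many internally disjoint paths join them. We use the following fact.
\begin{itemize}
\item[(L)] A free graph remains free if we join any of its $\omega$-linked pairs by edges and by any number of new paths of length two.
\end{itemize}
Indeed, every finite subgraph of the new graph has a subdivision in the old one.

\subsection{Rooted graphs}

A \emph{$k$-rooted graph}, for $k\geq0$, is a graph with a tuple of $k$ distinct vertices, its \emph{roots}. Subgraphs and embeddings of rooted graphs preserve the roots. In a model of one rooted graph in another, the branch set of each root must contain the corresponding root.

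The \emph{sum} $G\oplus G'$ of $k$-rooted graphs is obtained from disjoint copies by identifying corresponding roots and merging parallel edges. We write $\omega G$ for the sum of $\aleph_0$ copies of $G$. More generally, if $Z\subseteq V(G)$ contains the roots, then $G*Z$ consists of $\aleph_0$ copies of $G$ that share $Z$ and are otherwise disjoint.

\subsection{Corridors}

A \emph{two-sided graph} $Y$ has a tuple of distinct left roots and a tuple of distinct right roots; the tuples may overlap. The \emph{product} $YY'$ identifies the right roots of $Y$ with the left roots of $Y'$, and has the left roots of $Y$ and the right roots of $Y'$. For a rooted graph $G$ we define $YG$ and $GY$ in the same way. They are rooted at the left and at the right roots of $Y$, respectively. When $Y$ itself is used as a rooted graph, its roots are its left roots. An infinite product is the union of its initial products, and $Y^\omega:=YY\cdots$.

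A \emph{corridor of order $k$} is a possibly infinite two-sided graph with $k$ roots on each side which satisfies (S1). Any such family $P_1,\dots,P_k$ is a \emph{linkage}, and the index $i$ is \emph{moving} if $a_i\neq b_i$. A \emph{minor} of a corridor is a corridor with a model that respects both tuples of roots. By contracting linkages, we see that each factor of a finite product of corridors is a minor of the product, and that $G$ is a minor of $GY$ and of $YG$ for every corridor $Y$.

The following corridors are defined for each order $k$.
\begin{itemize}
\item $L_i$ is a linkage in which $P_i$ is an edge and all other paths are trivial.
\item $E_{ij}$ is a linkage of trivial paths together with the edge $a_ia_j$.
\item For $1\leq n\leq\aleph_0$, we obtain $\Theta_n$ from $L_1$, and $\Theta'_n$ from $E_{12}$ if $k\geq2$, by replacing the only edge with $n$ paths of length two.
\end{itemize}

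\subsection{Tree-decompositions}

We need the grid theorem \cite{rs5} combined with the compactness theorem for tree-width (see \cite{kt}), and a theorem of Courcelle.

\begin{theorem}[\cite{kt,rs5}]\label{grid}
If $X$ is planar, then there is an integer $w$, computable from $X$, such that every free graph has a tree-decomposition of width at most $w$.
\end{theorem}

\begin{theorem}[\cite{courcelle}]\label{mso}
Given $w$ and a monadic second-order sentence, it is decidable whether some finite graph of tree-width at most $w$ satisfies the sentence.
\end{theorem}

\section{Lemmas on rooted graphs and segments}

For $k$-rooted graphs $G$ and $G'$, write $G\preceq G'$ if $H\oplus G$ is free for every $k$-rooted $H$ for which $H\oplus G'$ is free. It suffices to consider finite $H$. Write $G\equiv G'$, and call the graphs \emph{equivalent}, if $G\preceq G'\preceq G$. The definition gives the following rules, which we use without further reference.
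\begin{itemize}
\item If $G$ is a minor of $G'$, then $G\preceq G'$.
\item If $G\preceq G'$ and $G'$ is free, then $G$ is free.
\item The relation $G\preceq G'$ is preserved by adding the same summand to both graphs, by multiplying both by the same two-sided graph, and by forgetting corresponding roots.
\item If $F\preceq G'$ for all finite rooted subgraphs $F$ of $G$, then $G\preceq G'$.
\end{itemize}
Call $G$ \emph{stable} if $G\oplus G\preceq G$. In this case $\omega G\preceq G$.

The \emph{folio} of a $k$-rooted graph is the set of isomorphism types of its $k$-rooted minors with at most $k+|X|$ vertices. The next lemma is standard; compare \cite{rs13}.

\begin{lemma}\label{folio}
Two $k$-rooted graphs with the same folio are equivalent. Hence the number of equivalence classes of $k$-rooted graphs has a finite bound computable from $k$ and $X$, and every rooted graph is equivalent to one of its finite rooted subgraphs.
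\end{lemma}

\begin{proof}
Consider a finite model of $X$ in $H\oplus G$. Delete the unused non-root vertices of $G$. Then, as long as possible, contract an edge of $G$ that lies in a branch set and does not join two roots. Each remaining non-root vertex of $G$ is an entire branch set. Thus $X$ is a minor of $H\oplus F$ for some $F$ in the folio of $G$, which proves the first statement. The rest follows, since the folio of $G$ is already that of a finite subgraph.
\end{proof}

The following lemma resembles the description of ends by trees in \cite{oot}.

\begin{lemma}\label{rungs}
Let $B$ be a segment of order $k$. Then $L_i$ is a minor of $B$ for every moving $i$. Moreover, there is a tree $\Lambda$ on $\{1,\dots,k\}$, in which each non-moving index is a leaf, such that $E_{ij}$ is a minor of $B$ for every edge $ij$ of $\Lambda$.
\end{lemma}

\begin{proof}
The first statement is clear. Partition the interior of $B$ into connected sets $V_i\supseteq V(P_i-a_i)$, one for each moving $i$, and contract each set $V_i\cup\{a_i\}$. This leaves one vertex for every index. By (S2), the moving indices induce a connected graph, and every other index has a moving neighbour. So this graph has a spanning tree as required.
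\end{proof}

\begin{lemma}\label{planar}
If there is no obstruction, then $B^\omega$ is stable for every segment $B$, and $X$ is planar.
\end{lemma}

\begin{proof}
Let $H$ be finite and $H\oplus B^\omega$ free. Each $B^m$ is a segment, so $H\oplus B^m\oplus B^m$ is free for all $m$. Hence $H\oplus B^\omega\oplus B^\omega$ is free.

Suppose that $X$ is not planar, and put $k:=|X|$. Let $B$ consist of a path $b_1\dots b_k$ and a pendant edge $a_ib_i$ for each $i$. Then $B^\omega$ is planar and thus free. As it is stable, $\omega(B^\omega)$ is free too. But this graph has a $K_{k,\aleph_0}$ minor and hence a $K_k$ minor.
\end{proof}

\section{Lemmas on pinned vertices}

Call a class $\K$ of $k$-rooted graphs \emph{closed} if it contains every $k$-rooted graph all of whose finite rooted subgraphs embed in members of $\K$. The class of all free $k$-rooted graphs is closed, and so is $\{G:G\preceq J\}$ for each $k$-rooted $J$.

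A vertex $z$ of $G\in\K$ is \emph{pinned in $G$}, with respect to $\K$, if for every $U\in\K$ it has only finitely many images under the embeddings $G\to U$. Pinned vertices take the role of the algebraic closure in \cite{css}.

\begin{lemma}\label{pin}
Let $\K$ be closed and $G\in\K$. Then there is a set $Z\subseteq V(G)$ containing the roots such that $G*Z\in\K$ and every vertex of $Z$ is pinned in $G*Z$.
\end{lemma}

\begin{proof}
Consider the sets $Z$ that contain the roots and satisfy $G*Z\in\K$; one of them is $V(G)$. The condition holds if and only if $F*(Z\cap V(F))\in\K$ for all finite rooted subgraphs $F$ of $G$. It is therefore preserved under intersections of chains. By Zorn's lemma there is a minimal such set $Z$.

Suppose that $z\in Z$ is not pinned. Choose $U\in\K$ and embeddings $f_n\colon G*Z\to U$ for $n\in\N$ such that the vertices $f_n(z)$ are distinct. We may assume that $V(G),V(U)\subseteq\N$. Since $f_n$ is injective, its restriction to one of the infinitely many copies of $G$ is an embedding $g_n\colon G\to U$ with $g_n(v)>n$ for all vertices $v\leq n$ outside $Z$. Thus $g_n(v)\to\infty$ for all $v\notin Z$, and also for $v=z$.

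Pass to a subsequence along which, for every $v$, the sequence $g_n(v)$ is eventually constant or tends to infinity. The set $Z'$ of vertices of the first kind contains the roots and is contained in $Z\setminus\{z\}$. For each finite rooted subgraph $F$ of $G$, we can select infinitely many $g_n$ that agree on $V(F)\cap Z'$ and map $V(F)\setminus Z'$ to disjoint sets. So $F*(Z'\cap V(F))$ embeds in $U$. Hence $G*Z'\in\K$, contrary to the choice of $Z$.
\end{proof}

\begin{lemma}\label{toggle}
Suppose that a universal graph exists, and let $\K$ be the class of all free $k$-rooted graphs. Then every $G\in\K$ has only finitely many $\omega$-linked pairs of pinned vertices.
\end{lemma}

\begin{proof}
Suppose that $p_1,p_2,\dots$ are distinct such pairs. For $U\in\K$, let $O_n(U)$ be the set of all images of $p_1,\dots,p_n$ under embeddings $G\to U$. This is a finite set of $\omega$-linked pairs of $U$, and it can only grow when $U$ grows.

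Every member of $\K$ has a supergraph in $\K$ for which $O_n$ cannot be enlarged by passing to a further supergraph in $\K$. Otherwise the union of a chain would be a member of $\K$ with infinite $O_n$. Applying this for $n=1,2,\dots$ in turn and taking the union, we obtain $G\subseteq G'\in\K$ such that
\begin{equation}\label{orbits}
f(O_n(G'))=O_n(U)\quad\text{for all $n$, all $U\in\K$ and all embeddings $f\colon G'\to U$.}
\end{equation}

The set $O:=\bigcup_nO_n(G')$ is infinite. For $E\subseteq O$, obtain $G_E$ from $G'$ as follows. Join each pair in $O$ by infinitely many new paths of length two. Then make the pairs in $E$ adjacent and those in $O\setminus E$ non-adjacent. By (L), the graph $G_E$ is free, so it has an induced embedding $f_E$ in a fixed universal graph $\Gamma$.

Let $\hat\Gamma$ be obtained from $\Gamma$ by making all $\omega$-linked pairs adjacent. It is free by (L), and $f_E$ embeds $G'$ in $\hat\Gamma$. Root $\hat\Gamma$ at the images of the roots of $G'$. By \eqref{orbits}, the number $|E\cap O_n(G')|$ equals the number of pairs in $O_n(\hat\Gamma)$ that are edges of $\Gamma$. So the images of the roots determine the sequence $(|E\cap O_n(G')|)_{n\geq1}$. There are only countably many choices for these images. However, $O_{n+1}(G')\neq O_n(G')$ for infinitely many $n$, so uncountably many sequences occur as $E$ varies.
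\end{proof}

\section{Universal graphs in the absence of obstructions}

In this section we prove that (ii) implies (i). Call a graph \emph{small} if it is locally finite, has finitely many components, and has only finitely many vertices of degree other than 2. Such a graph is a finite graph with finitely many rays attached. So there are only countably many small two-sided graphs up to isomorphism.

\begin{lemma}\label{small}
Suppose that there is no obstruction, and let $J$ be a free rooted graph. Then there are sets $S\subseteq Z\subseteq V(J)$ such that $J[Z]$ is small, $J*Z\preceq J$, and $S$ is a finite set containing the roots and all neighbours of $V(J)\setminus Z$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{pin} to $J$ and $\K:=\{G:G\preceq J\}$ to obtain $Z$. The graph $G:=J*Z$ lies in $\K$ and is therefore free. Since the vertices of $Z$ are pinned in $G$,
\begin{itemize}
\item[$(\dagger)$] if $C\subseteq V(G)$ meets $Z$ and contains no root, then $G*(V(G)\setminus C)\not\preceq G$.
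\end{itemize}
We identify components with their vertex sets.

\smallskip
\noindent\emph{Claim 1. If $S\subseteq V(G)$ is finite and contains the roots, then only finitely many components of $G-S$ meet $Z$.}

Otherwise, by Lemma \ref{folio}, there are distinct such components $C_0,C_1,\dots$ for which the graphs $G[C_i\cup S]$, rooted at $S$, are equivalent. Let $F$ be a finite rooted subgraph of $G*(V(G)\setminus C_0)$. It meets only finitely many copies of $C_0$, and we can exchange these copies for distinct components $C_i$ that $F$ does not meet. Hence $F\preceq G$. This contradicts $(\dagger)$.

\smallskip
\noindent\emph{Claim 2. The set $Z_0$ of vertices in $Z$ whose degree in $G$ is not 2 is finite.}

Suppose not. Exhaust $V(G)$ by an increasing sequence of finite sets. By Claim 1, we can choose nested components of their complements, each containing infinitely many vertices of $Z_0$. For any finite $S$, let $C(S)$ be the component of $G-S$ that contains almost all of these components. Call the sets $C(S)$ \emph{tails}. Any two tails meet.

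We first show that, for some constant $m$,
\begin{itemize}
\item[$(*)$] every finite set of vertices is avoided by a tail with at most $m$ neighbours.
\end{itemize}
By Lemma \ref{planar} and Theorem \ref{grid}, $G$ has a tree-decomposition $(T,(V_t)_{t\in T})$ of width at most $w$. For each node $t$, the nodes whose parts meet $C(V_t)$ lie in one component of $T-t$. Let $t^+$ be the neighbour of $t$ in this component. Then $N(C(V_t))\subseteq V_{t^+}$, so $C(V_{t^+})\subseteq C(V_t)$, and therefore $t^{++}\neq t$. Thus $t,t^+,t^{++},\dots$ is a ray in $T$. Any given vertex lies in some part, and so it is avoided by the tails of all sufficiently late nodes of this ray. Hence $(*)$ holds with $m=w+1$.

Let $m$ be least with $(*)$. Choose a finite set $A$ containing the roots such that every tail avoiding $A$ has at least $m$ neighbours. A tail that avoids the neighbourhood of another tail is contained in it. So $(*)$ yields tails $C_0\supsetneq C_1\supsetneq\cdots$ with empty intersection, each avoiding $A$ and having exactly $m$ neighbours. Their neighbourhoods are distinct, as $C_i=C(N(C_i))$.

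The graph $G[(C_i\cup N(C_i))\setminus C_{i+1}]$ contains $m$ disjoint $N(C_i)$--$N(C_{i+1})$ paths. Otherwise, by Menger's theorem, a set $S$ of fewer than $m$ vertices separates these two sets in it. The component of $G-S$ containing $C_{i+1}$ would then be a tail inside $C_i$ with fewer than $m$ neighbours.

Fix such paths for all $i$. They combine to $m$ disjoint paths or rays $R_1,\dots,R_m$, which order each set $N(C_i)$. Let $J_i$ be $G[C_i\cup N(C_i)]$, rooted at $N(C_i)$. Then $J_{i+1}$ is a minor of $J_i$. By Lemma \ref{folio}, after discarding finitely many terms we may assume that all $J_i$ are equivalent.

Choose a finite rooted subgraph $F\equiv J_0$ of $J_0$. The connected set $C_0$ contains infinitely many vertices of $Z_0$, and hence a vertex of degree at least 3. So we can enlarge $F$ until it has a vertex of degree at least 3, it contains the first edge of each non-trivial $R_i$, and its non-root vertices induce a connected subgraph of $F$ containing a neighbour of every root. Choose $j\geq1$ such that $C_j$ avoids $F$. Let $B$ be the union of $F$ and the parts of $R_1,\dots,R_m$ from $N(C_0)$ to $N(C_j)$. With these two sets as its left and right roots, $B$ is a segment, and $BJ_j\subseteq J_0$.

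It follows that $BJ_0\equiv BJ_j\preceq J_0$, and so
\[
B^n\preceq B^nJ_0\preceq J_0\preceq B\quad\text{for all }n.
\]
Let $H$ be finite and $H\oplus J_0$ free. Then every $H\oplus B^n$ is free. As there is no obstruction, $H\oplus B\oplus B$ is free, and hence so is $H\oplus J_0\oplus J_0$. Thus $J_0$ is stable and $\omega J_0\preceq J_0$. This contradicts $(\dagger)$ for $C=C_0$ and proves Claim 2.

\smallskip
Let $S$ consist of $Z_0$ and the roots. A vertex of $Z$ with a neighbour outside $Z$ has infinite degree in $G$, so it lies in $S$. Hence $Z\setminus S$ is a union of components of $G-S$. There are finitely many of these by Claim 1, and all their vertices have degree 2 in $G$. In particular, each of them sends at most two edges to $S$. Therefore $J[Z]=G[Z]$ is small.
\end{proof}

\begin{theorem}\label{sufficient}
If there is no obstruction, then a universal graph exists.
\end{theorem}

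\begin{proof}
Fix one representative of each isomorphism type of finite stable rooted graphs, and of small two-sided graphs whose left roots are independent. Let $T_0$ be the empty graph. As $X$ is connected, a graph $G$ without roots is free if and only if $G\preceq T_0$.

A \emph{code} is a sequence $(Y_1,T_1,\dots,Y_n,T_n)$ of representatives, where $n\geq0$, the $Y_i$ are small, the $T_i$ are stable, and $Y_iT_i\preceq T_{i-1}$ for $1\leq i\leq n$. Ordered by extension, the codes form a countable tree. For a code $s$, let $Y_s$ and $T_s$ be its last two entries; for the empty code let both be empty. Construct $\Gamma$ by taking a copy of $Y_s$ for each code $s$, and identifying its right roots with the left roots of $Y_t$ for every child $t$ of $s$.

To see that $\Gamma$ is free, fix a finite subtree containing the empty code. Working down from its leaves, define $\Gamma_s$ as the sum of the graphs $Y_t\Gamma_t$ over all children $t$ of $s$ in the subtree. An empty sum is the edgeless graph on the roots. Then $\Gamma_s\preceq T_s$ by induction, since $Y_t\Gamma_t\preceq Y_tT_t\preceq T_s$ and $T_s$ is stable. For the empty code this says that the part of $\Gamma$ belonging to the subtree is free. Hence $\Gamma$ is free.

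Let $G$ be free, with vertices $v_1,v_2,\dots$. Starting from $J_0:=G$, we write $G=Y_1\cdots Y_iJ_i$, where $J_i$ has independent roots. Given $J_i$, temporarily make $v_{i+1}$ an additional root if it is a non-root vertex of $J_i$, and take $S$ and $Z$ from Lemma \ref{small}. Let $Y_{i+1}:=J_i[Z]$, with the original roots of $J_i$ on the left and $S$ on the right. Obtain $J_{i+1}$ from $J_i$ by deleting $Z\setminus S$ and all edges within $S$, and root it at $S$. Then
\[
J_i=Y_{i+1}J_{i+1}\qquad\text{and}\qquad Y_{i+1}(\omega J_{i+1})=J_i*Z\preceq J_i\preceq\omega J_i.
\]
Each $Y_1\cdots Y_i$ is an induced subgraph of $G$ containing $v_1,\dots,v_i$, so $G=Y_1Y_2\cdots$.

The graphs $\omega J_i$ are stable, and $\omega J_0\equiv T_0$. By Lemma \ref{folio} there are representatives $T_i\equiv\omega J_i$. The sequences $(Y_1,T_1,\dots,Y_n,T_n)$ then give a branch of the tree of codes, and the copies of the $Y_i$ along it form a copy of $G$ in $\Gamma$. If $s$ is not on this branch, then every edge of $Y_s$ has an end that is not a left root of $Y_s$, and this end lies outside the copy of $G$. So the copy is induced.
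\end{proof}

\section{Obstructions of order at least two}\label{sec:two}

This section and the next show that (i) implies (ii). Call a corridor \emph{thick} if it has a linkage such that $P_1\cup P_2$ contains a pair that is $\omega$-linked in the corridor. For order one, read $P_1$ instead of $P_1\cup P_2$. For example, $\Theta_{\aleph_0}$ and $\Theta'_{\aleph_0}$ are thick.

\begin{lemma}\label{thick}
Let $H$ be a finite rooted graph and $B$ a segment in which the index 1 is moving. Suppose that $H\oplus B\oplus B$ is not free, and let $Y$ be a corridor.
\begin{enumerate}
\item[(a)] If $HYB\subseteq G$ and $V(H)\subseteq Z\subseteq V(G)$, and if $G*Z$ is free, then $Z$ meets the interior of $B$.
\item[(b)] If $Y$ is thick and $H(YB)^\omega$ is free, then there is no universal graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Take two of the copies of $HYB$ in $G*Z$, and fix a linkage of $Y$. For each of its paths, the two copies share a root of $H$; contract their union. This yields $H\oplus B\oplus B$ as a minor, a contradiction.

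(b) Let $G:=H(YB)^\omega$, rooted at all vertices of $H$. Take $Z$ from Lemma \ref{pin} for the class of free rooted graphs. By Lemma \ref{toggle}, it suffices to find infinitely many pairs in $Z$ that are $\omega$-linked in $G*Z$.

Fix a linkage of $B$, and a linkage of $Y$ with a pair witnessing that $Y$ is thick. The copies of these linkages combine to $R_1,\dots,R_k$, each of which is a ray starting in $H$ or a single vertex of $H$. Here $R_1$ is a ray. Let $V_n$ be the vertex set of the $n$th copy of $YB$, without the vertices that form a trivial $R_i$. Each vertex lies in at most two sets $V_n$. So it is enough to find, for every $n$, a suitable pair meeting $V_n$.

The $n$th copy of the chosen pair meets $V_n$, since its vertices are distinct and lie on $R_1\cup R_2$. If both lie in $Z$, we are done. Otherwise one of them, say $x\notin Z$, lies on a ray $R_i$. Follow $R_i$ from its first vertex through $x$ to the $i$th left root of the $n$th copy of $B$. By (a) and (S2), we can continue through the interior of that copy to a vertex of $Z$. On the resulting path, take the nearest vertex of $Z$ on each side of $x$. These two vertices are $\omega$-linked in $G*Z$, and the later one lies in $V_n$.
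\end{proof}

\begin{lemma}\label{induced}
Let $J$ be a graph with infinitely many induced paths between two vertices $u$ and $u'$. Then for every $n$ there is a finite model of $K_{2,n}$ in $J$ in which $u$ and $u'$ lie in the two branch sets of the first class, one in each.
\end{lemma}

\begin{proof}
Choose a sequence of distinct induced $u$--$u'$ paths such that each vertex lies on almost all of them or on only finitely many. Let $A$ be the set of vertices of the first kind, and let $M$ be the vertex set of the component of $J[A]$ containing $u$. A $u$--$u'$ path in $J[A]$ would equal almost all of our paths, because these are induced. So $u'\notin M$. Also $u'\notin N(M)$, since $N(M)\cap A=\emptyset$. Let $M'$ be the component of $J-(M\cup N(M))$ containing $u'$.

On each of our paths, the last vertex in $M\cup N(M)$ lies in $N(M)$ and has a neighbour in $M'$. It is not in $A$, so it arises in this way only finitely often. Hence $M$ and $M'$ have infinitely many common neighbours. Choose $n$ of them, and suitable finite connected subsets of $M$ and $M'$.
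\end{proof}

\emph{Until the end of Section \ref{sec:one}, we assume for a contradiction that there are both a universal graph $\Gamma$ and an obstruction $(H,B)$, of order $k$ say.}

We first normalise the obstruction. The sequence $B\preceq B^2\preceq\cdots$ is eventually constant up to equivalence. Replacing $B$ by a power, we may thus assume that $B^n\equiv B$ for all $n$. Next, replace $H$ by a graph that is $\preceq$-maximal among the finite $k$-rooted $H'\succeq H$ for which $H'\oplus B$ is free. Both steps are possible by Lemma \ref{folio}, and $(H,B)$ remains an obstruction. By Lemma \ref{rungs}, we may number the roots so that 1 is moving and, if $k\geq2$, the corridor $E_{12}$ is a minor of $B$.

Call a corridor $Y$ of order $k$ \emph{neutral} if $HYB$ is free. Thus $B$ is neutral, and so is every minor of a neutral corridor.

\begin{lemma}\label{neutral}
\begin{enumerate}
\item[(a)] Finite products of neutral corridors are neutral.
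\item[(b)] No neutral corridor is thick.
\item[(c)] There are a finite neutral corridor $W$ and a map $h\colon V(H)\to V(\Gamma)$ with the following property. For every finite neutral $Y$, some embedding $HWY\to\Gamma$ extends $h$ and preserves non-adjacency, except possibly between two right roots of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is neutral, then $H\preceq HY$ and $HY\oplus B$ is free. By Lemma \ref{folio} and the maximality of $H$, we have $HY\equiv H$. This implies (a). Consequently $HY_1Y_2\cdots$ is free whenever all $Y_i$ are neutral, and (b) follows from Lemma \ref{thick}(b).

Suppose that (c) fails, and list all maps $V(H)\to V(\Gamma)$ as $h_1,h_2,\dots$. Starting from $W_0:=B$, we can choose finite neutral corridors $Y_n$ such that, for $W_n:=W_{n-1}Y_n$, the graph $HW_n$ has no embedding of the stated kind extending $h_n$. The union of the graphs $HW_n$ is free, so it has an induced embedding in $\Gamma$. This extends some $h_n$. Later factors meet $HW_n$ only in the right roots of $Y_n$, so the restriction to $HW_n$ is of the stated kind, a contradiction.
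\end{proof}

Fix $W$ and $h$ as in (c). By (b), we can also fix a finite $n_0$ such that neither $\Theta_{n_0}$ nor, if $k\geq2$, the corridor $\Theta'_{n_0}$ is neutral.

For $\ell\geq2$ we define a corridor $Y_\ell$ with exactly one cycle. If $k\geq2$, let $Y_\ell:=E_{12}L_1^\ell E_{12}$. If $k=1$, let $Y_\ell$ be the path $L_1^\ell$ together with an edge joining its ends.

\begin{lemma}\label{cycles}
Some $Y_\ell$ is not neutral.
\end{lemma}

\begin{proof}
Suppose that all are neutral. Let $u$ and $u'$ be the first left and the first right root of $Y_\ell$. If $k\geq2$, let $v$ be its second root, which is adjacent to $u$ and $u'$. By Lemma \ref{neutral}, there are embeddings $f_\ell\colon HWY_\ell BB\to\Gamma$ that extend $h$ and map the cycle of $Y_\ell$ to an induced cycle. Let $Q_\ell$ be the image of the $u$--$u'$ path in $L_1^\ell$. Deleting the inner vertices of this path from $HWY_\ell BB$ leaves a finite graph $F$ that does not depend on $\ell$.

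Restricting $\ell$ to a suitable infinite set, we find $Z$ with $V(H)\subseteq Z\subseteq V(F)$ such that the $f_\ell$ agree on $Z$ and the sets $f_\ell(V(F)\setminus Z)$ are disjoint. So $F*Z$ embeds in $\Gamma$. We identify $Z$ with its image. By (L), applied to $\Gamma$, we have:
\begin{itemize}
\item[$(*)$] If a path in $F$ of length at least two meets $Z$ exactly in its ends $x$ and $y$, then $HWY_\ell BB$ remains free when we add infinitely many $x$--$y$ paths of length two.
\end{itemize}

If $k\geq2$, then $u,v\in Z$. Indeed, the first two paths of a linkage of $W$, together with the edge $uv$, form a path in $F$ with both ends in $Z$. If it had a vertex outside $Z$, then $(*)$ would turn $WY_\ell B$ into a thick neutral corridor.

If $k=1$, then $u,u'\in Z$. Here $F=HWL_1BB$, and by Lemma \ref{thick}(a) the set $Z$ meets the interior of the first copy of $B$. Take a path in $F$ from the root of $H$ through $W$ and the edge $uu'$ to such a vertex of $Z$. If $u$ or $u'$ is not in $Z$, then $(*)$ applies to a subpath with $x$ in $W$ and $y$ in the first copy of $B$. With the new paths added, $WY_\ell B$ has a linkage through $x$ and $y$. So again it becomes a thick neutral corridor, contrary to Lemma \ref{neutral}(b).

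Suppose now that $u'\in Z$. The $Q_\ell$ are distinct induced $u$--$u'$ paths in their union $J$, which meets $Z$ only in $u$ and $u'$. Take a finite model of $K_{2,n_0}$ in $J$ as in Lemma \ref{induced}. Choose $\ell$ such that $f_\ell(V(F)\setminus Z)$ avoids it. Together with $f_\ell(F)$, it gives $HW\Theta_{n_0}BB$ as a minor of $\Gamma$. So $\Theta_{n_0}$ is neutral, a contradiction.

Hence $u'\notin Z$, and thus $k\geq2$. Choose $n_0$ values of $\ell$, and then a further value $\ell^*$ such that $f_{\ell^*}(V(F)\setminus Z)$ avoids their paths $Q_\ell$. Let $M$ be the union of the paths $Q_\ell-f_\ell(u')$ over all these $n_0+1$ values. Then $M$ is connected and meets $f_{\ell^*}(F)$ only in $u$. As our cycles are induced, $u$ is the only neighbour of $v$ in $M$. So the $n_0$ distinct vertices $f_\ell(u')$ with $\ell\neq\ell^*$ lie outside $M\cup f_{\ell^*}(F)$, and each is adjacent to both $M$ and $v$. Contracting $M$ gives $HW\Theta'_{n_0}L_1BB$ as a minor of $\Gamma$. So $\Theta'_{n_0}$ is neutral, a contradiction.
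\end{proof}

\begin{corollary}
We have $k=1$.
\end{corollary}

\begin{proof}
Otherwise $L_1$ and $E_{12}$ are neutral, being minors of $B$, and hence so is every $Y_\ell$.
\end{proof}

\section{Obstructions of order one}\label{sec:one}

We keep the assumptions and notation of Section \ref{sec:two}; all corridors now have order one. The \emph{spine} of a finite corridor with distinct roots is the union of its linkages. It is a product of corridors, the \emph{links}, each of which is a block of the given corridor with two distinct roots. The links are minors of the corridor, and every path with both ends in the spine lies in the spine. A \emph{brick} is a finite 2-connected neutral corridor with distinct roots.

\begin{lemma}\label{bricks}
Every brick is a triangle.
\end{lemma}

\begin{proof}
We first bound the size of bricks. For every $r$, each sufficiently large finite 2-connected graph contains a cycle of length at least $r$ or a subdivision of $K_{2,r}$ \cite[Section 9.4]{diestelbook}. In a brick, join the two roots to this subgraph by disjoint paths. In the first case we obtain each $Y_\ell$ with $\ell\leq r/2$ as a minor. In the second case the two paths can be extended to the two vertices of degree $r$, using at most two of the $r$ paths between them, and we obtain $\Theta_{r-2}$. For large $r$ this contradicts Lemma \ref{cycles} or the choice of $n_0$.

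Suppose that the largest number $s$ of vertices in a brick is at least 4. Among the bricks with $s$ vertices, let $A$ have the fewest edges. Then $A$ contains no triangle. Indeed, two vertices of a triangle would be joined by a path of length at least two that otherwise avoids it, and we could delete the edge between them. On the other hand, the triangle $T$ with two distinct roots is a minor of $A$, so it is neutral.

Put $m:=|W|+1$ and choose $n>|HWA^mB|$. By Lemma \ref{neutral}(c), there are induced embeddings
\[
f\colon HWA^mB\to\Gamma\qquad\text{and}\qquad g\colon HWT^{2ms}B^n\to\Gamma
\]
extending $h$. For one of the $n$ last factors, say $B^*$, the image of its interior under $g$ avoids the image of $f$. Let $D=WT^{2ms}B^j$ be the product of the factors between $H$ and $B^*$. Let $Y:=f(WA^mB)\cup g(D)$, with the roots of $g(D)$. Then $h(H)$, $Y$ and $g(B^*)$ form a copy of $HYB$ in $\Gamma$. So $Y$ is neutral, and each of its links has at most $s$ vertices.

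The spine of $Y$ meets the interior of $f(B)$. Otherwise, contracting the union of a linkage of $Y$ and a linkage of $f(WA^m)$ would turn $h(H)$, $f(B)$ and $g(B^*)$ into $H\oplus B\oplus B$. Hence every linkage of $f(WA^m)$ extends to a path ending in the spine, and therefore lies in the spine. It follows that each of the $m$ copies of $A$ is mapped into a link of $Y$. Its image is the whole link, because $|A|=s$ and $f$ is induced.

Suppose that the last of these copies is the $p$th link of $Y$. A linkage of $f(WA^m)$ has an edge in each of the first $p$ links, and fewer than $m$ of its edges lie in $f(W)$. Hence $m\leq p<2m$.

Now take a linkage of $g(D)$ that uses one edge of each copy of $T$. It traverses the links of $Y$ in order, with between 1 and $s-1$ edges in each. So its first edge in the $p$th link is its $i$th edge for some $i$ with $m\leq i<2ms$. Since fewer than $m$ of its edges lie in $g(W)$, this edge lies in the image of a copy of $T$. That triangle is contained in the $p$th link, which is isomorphic to $A$. This is a contradiction.
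\end{proof}

We finish by inserting copies of $\Theta_{\aleph_0}$ between the copies of $B$. Similar chains were used by Cherlin and Shelah \cite{cs} for subdivided stars.

\begin{theorem}\label{necessary}
If there is an obstruction, then there is no universal graph.
\end{theorem}

\begin{proof}
We derive the final contradiction from our assumptions. By Lemma \ref{bricks}, the links of $B$ are edges and triangles. Each component outside the spine has exactly one neighbour in it. Hence $B$ is a product of corridors of three kinds: an edge, a triangle with a graph attached at its non-root vertex, and a corridor whose two roots coincide. Each of these is isomorphic to the corridor obtained by exchanging its roots, and each factor is a minor of $B$. So the corridor $\bar B$ obtained by exchanging the roots of $B$ is a minor of a power of $B$.

For a finite connected 1-rooted graph $J$, let $J^\circ$ be the corridor in which the root of $J$ is both the left and the right root. Call $J$ \emph{light} if $J^\circ$ is a minor of a power of $B$, and \emph{heavy} otherwise. Finite sums of light graphs are light. A rooted edge is light, since by (S3) some vertex of $B$ lies outside a shortest linkage. Call $J$ a \emph{limb} if deleting its root leaves a non-empty connected graph.

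Take a model of $X$ in $H\oplus B\oplus B$. The three summands are free and $X$ is connected, so the common root lies in the branch set of some vertex $c$. Rooting $X$ at $c$, we get $X=X_0\oplus X_1\oplus X_2$, where $X_0$ is a rooted minor of $H$, both $X_1$ and $X_2$ are rooted minors of $B$, and all three are connected.

If $X_1$ or $X_2$ were light, then $X$ would be a minor of some $HB^nB$. If $X_0$ were light, then $X$ would be a minor of some $\bar BB^nB$, and hence of a power of $B$. So all three are heavy, and each has a heavy limb as a summand. Let $r$ be the largest number such that the unrooted graph $X$ has a sum of $r$ heavy limbs as a minor. Then $r\geq3$.

Put $\Theta:=\Theta_{\aleph_0}$. We show that $G:=X_0(\Theta B)^n$ is free for every $n$. Otherwise $G$ contains a model of a sum of $r$ heavy limbs. Let $Q$ be the branch set of their common root, and let $V_i$ be the union of the other branch sets of the $i$th limb. Each $V_i$ is connected and adjacent to $Q$. We can \emph{absorb} any vertex of $G$ into $Q$ at the cost of at most one limb: add to $Q$ a shortest path from this vertex to the model, together with the set $V_i$, if any, in which the path ends.

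We claim that in any model of a sum of heavy limbs in $G$ with $c\in Q$, all but at most one of the sets $V_i$ lie in $X_0$. To see this, absorb the right root of the last factor of $G$. Then $Q$ contains the roots of all factors and meets each factor in a connected set. So each remaining $V_i$ lies in a single factor. In a copy of $B$ it would give a light limb by definition. In a copy of $\Theta$ it would be a single vertex and give a rooted edge, which is light too. This proves the claim.

If our original model has $c\in Q$, the claim gives $r-1$ sets $V_i$ in $X_0$. If $c\notin Q$, absorb $c$. At least $r-1\geq2$ sets $V_i$ remain. They lie in one component of $G-c$, namely that of the original set $Q$. By the claim, they all lie in $X_0$. In both cases, the rooted graph $X_0$ has a sum of $r-1$ heavy limbs as a minor. Adding one heavy limb from each of $X_1$ and $X_2$ contradicts the choice of $r$.

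So $X_0(\Theta B)^\omega$ is free, while $X_0\oplus B\oplus B$ is not. By Lemma \ref{thick}(b), there is no universal graph, contrary to our assumption.
\end{proof}

\section{Deciding the existence of universal graphs}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence follows from Theorems \ref{sufficient} and \ref{necessary}. It remains to decide whether an obstruction exists. If $X$ is not planar, there is one by Lemma \ref{planar}. Otherwise compute $w$ as in Theorem \ref{grid}.

Let $(H,B)$ be an obstruction of order $k$. Then $H$, $B$ and $B^k$ have tree-width at most $w$. Let $R_1,\dots,R_k$ be the linkage of $B^k$ formed by copies of a linkage of $B$, and let $I_1,\dots,I_k$ be the interiors of its factors. By (S2), the sets $V(R_i)\cup V(I_j)$ are connected and touch pairwise. Fewer than $k$ vertices miss some $R_i$ and some $I_j$. So these sets form a bramble of order at least $k$, and hence $k\leq w+1$ (see \cite[Chapter 12]{diestelbook}).

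For a finite rooted graph $H$ and a segment $B$, define the \emph{profile} of $(H,B)$ to consist of the order of $B$, its set of moving indices, the folio of $H$, and the folio of $B$ rooted at all its left and right roots. By Lemma \ref{folio}, applied to one factor or summand at a time, the profile determines whether $(H,B)$ is an obstruction.

We can list the finitely many candidates for profiles of order at most $w+1$. Having a given folio and being a segment are monadic second-order properties of a graph with roots. By Theorem \ref{mso}, we can decide for each candidate whether it belongs to a pair of graphs of tree-width at most $w$. If it does, we find such a pair $(H,B)$ by exhaustive search.

Finally, we test whether this pair is an obstruction. We have $B\preceq B^2\preceq\cdots$, and $B^n\equiv B^{n+1}$ implies $B^{n+1}\equiv B^{n+2}$. So if $N$ is the bound from Lemma \ref{folio}, then $B^n\preceq B^N$ for all $n$. Thus $(H,B)$ is an obstruction if and only if the finite graph $H\oplus B^N$ is free and $H\oplus B\oplus B$ is not.
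\end{proof}

\section{Universal graphs with particular forbidden minors}

Let $F_m$ consist of a ray and $m$ further vertices adjacent to all vertices of the ray. A finite graph is a minor of $F_m$ if deleting $m$ of its vertices leaves a disjoint union of paths; edges between the $m$ vertices can be routed through unused vertices of the ray. If a moving index $i$ of a segment $B$ has neighbours $j_1,\dots,j_m$ in the tree $\Lambda$ of Lemma \ref{rungs}, then $B^\omega$ has an $F_m$ minor, because $(L_iE_{ij_1}\cdots E_{ij_m})^\omega$ contains $F_m$.

\begin{proof}[Proof of Theorem \ref{explicit}(a)]
Let $X-S$ be a path $p_0\dots p_n$, where $|S|=q-1$. We first determine $X$ when $q\geq4$. As $X$ has minimum degree at least $q$, both $p_0$ and $p_n$ are adjacent to all of $S$. Since $X\neq K_{q+1}$, we have $n\geq2$. Each inner vertex of the path has at least $q-2$ neighbours in $S$. Together they have at most two, as $X$ has no $K_{3,3}$ minor. So $q=4$ and $S=\{x,y,z\}$, where $x$ and $y$ are adjacent to all $p_i$, and $z$ is adjacent to $p_0,p_n,x,y$. These are $3|X|-6$ edges together with those of the path, so $X$ is exactly this double wheel.

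Now let $B$ be a segment of order $k$, with tree $\Lambda$. We show that it belongs to no obstruction $(H,B)$.

Suppose that $k\geq q$. If some moving index has degree at least $q-1$ in $\Lambda$, then $X$ is a minor of $F_{q-1}$ and hence of $B^\omega$. Otherwise $q=4$ and $\Lambda$ contains a path, say $1234$, whose inner vertices are moving. The minor $(L_2L_3E_{12}E_{23}E_{34})^\omega$ of $B^\omega$ contains a ladder with sides $p_0\dots p_{n+1}$ and $r_0\dots r_{n+1}$, a vertex $x$ adjacent to all $p_i$, and a vertex $z$ adjacent to all $r_i$. Contract the edges $p_0r_0$ and $p_nr_n$, the path $r_1\dots r_{n-1}$ to a vertex $y$, and the path $xp_{n+1}r_{n+1}z$ to an edge. The result contains $X$. So in both cases $B^\omega$ is not free.

Suppose that $k<q$, so that $k\leq3$. Some power of $B$ has a minor $Y$ which has a $K_k$ minor rooted at its left roots, and also one rooted at its right roots. For $k=1$ take $B$, and for $k=2$ take $E_{12}$. For $k=3$ we may assume that $\Lambda$ is the path $123$ and take $E_{12}E_{23}L_2E_{12}E_{23}$. In a model of $X$ in $H\oplus B\oplus B$, fewer than $q$ branch sets contain roots. Since $X$ is $q$-connected, all others lie in one summand. Hence $X$ is a minor of $H\oplus K_k$ or of $K_k\oplus B$. It is then a minor of $HYB$, and thus of some $H\oplus B^m$.

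So there is no obstruction, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(b)]
The \emph{comb} is a ray with a pendant edge at every vertex. A finite tree satisfies the stated condition if and only if it is a minor of both the comb and $F_1$.

For a segment $B$ of order one, $B^\omega$ has the comb as a minor by (S3). For larger order it has an $F_1$ minor. So if $X$ satisfies the condition, then no $B^\omega$ is free, and there is no obstruction.

Conversely, suppose that $X$ fails the condition but there is no obstruction. Then $B^\omega$ is free for one of the following segments $B$: the edge $a_1b_1$ with a pendant edge at $b_1$, or the segment $L_1E_{12}$ of order two. By Lemma \ref{planar}, $B^\omega$ is stable. Put $G_0:=B^\omega$ and $G_{n+1}:=B(G_n\oplus G_n)$. By induction $G_n\preceq B^\omega$, so every $G_n$ is free. But these graphs contain arbitrarily large complete binary trees, and hence every finite tree as a minor.
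\end{proof}

For the last part we use uncountably many planar strips, in the spirit of Pach's proof \cite{pach} that there is no universal planar graph.

\begin{proof}[Proof of Theorem \ref{explicit}(c)]
By the result of \cite{huynh} quoted in the introduction, we may assume that $X$ is a plane graph. If no two triangular faces shared an edge, Euler's formula would give $|E(X)|\leq\frac{12}5(|X|-2)$, whereas $|E(X)|\geq\frac52|X|$. So $X$ has faces $abc$ and $bcd$.

The graph $X-\{a,b,c,d\}$ is connected and adjacent to all four vertices. Hence $X+ad$ has a $K_5$ minor, and no face of $X$ contains both $a$ and $d$. Deleting $ab$ merges two faces that contain $a$, so the same holds in $X-ab$. This graph is 3-connected and thus has a unique embedding. Therefore $X-ab+ad$ is not planar. By symmetry, neither is $X-cd+ad$. Put $H:=X-ab-cd$.

Let $\alpha=(\alpha_1,\alpha_2,\dots)$ be a sequence in $\{a,d\}$ in which both values occur infinitely often. We build a graph $S_\alpha$ from the path $acbd$, starting with $(c_0,b_0):=(c,b)$. In step $n$, add a new vertex $z_n$ adjacent to $c_{n-1}$, $b_{n-1}$ and $\alpha_n$. Put $(c_n,b_n):=(z_n,b_{n-1})$ if $\alpha_n=a$, and $(c_n,b_n):=(c_{n-1},z_n)$ otherwise. After any finite number of steps, the graph can be drawn in a disc with $a,c,b,d$ on the boundary in this order, and deleting $a$ and $d$ leaves an outerplanar graph. So $S_\alpha$ has no $a$--$b$ path disjoint from a $c$--$d$ path, and $S_\alpha-\{a,d\}$ has no $K_4$ minor.

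We claim that $G_\alpha:=H\cup S_\alpha$ is free. In a model of $X$, the branch sets avoiding $\{a,b,c,d\}$ all lie in $S_\alpha$ or all lie in $H$, since $X$ is 5-connected. In the first case, deleting at most two vertices of $X$ leaves a minor of $S_\alpha-\{a,d\}$. This is impossible, because 3-connected graphs have a $K_4$ minor. In the second case, every branch set contains exactly one vertex of $H$, as $|H|=|X|$. The graph $S_\alpha$ can only supply adjacencies among the branch sets containing $a,b,c,d$, and it cannot supply both $ab$ and $cd$. So $X$ embeds in $X-ab+ad$ or in $X-cd+ad$. These graphs are non-planar and have as many edges as $X$, so this is impossible too.

Next, suppose that $G_\alpha$ and $G_\beta$ have embeddings in a free graph $\Gamma$ that agree on $H$. We show by induction that $\alpha_n=\beta_n$ and that the $n$th new vertices have the same image. Identify $G_\alpha$ with its image, and assume the statement for all indices less than $n$. Write $z:=z_n$, $b':=b_{n-1}$ and $c':=c_{n-1}$, and let $z'$ be the image of the $n$th new vertex of $G_\beta$. Both $z$ and $z'$ are adjacent to $b'$ and $c'$, and both lie outside $V:=V(H)\cup\{z_i:i<n\}$. The set $T:=\{z_i:i>n\}$ is connected and adjacent to $a$, $d$, $b_n$ and $c_n$.

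In $\Gamma$ there are no disjoint $a$--$b'$ and $c'$--$d$ paths with inner vertices outside $V$. Extended through the earlier vertices $b_i$ and $c_i$, they would complete $H$ to a subdivision of $X$. By symmetry assume that $\beta_n=a$. Writing $T$ for a suitable path in $T$, we find two such paths in each of the following cases:
\begin{itemize}
\item if $z'\notin T\cup\{z\}$, take $az'b'$ and $c'zTd$;
\item if $z'\in T$ and $\alpha_n=a$, take $azb'$ and $c'z'Td$;
\item if $z'\in T$ and $\alpha_n=d$, take $az'b'$ and $c'zd$;
\item if $z'=z$ and $\alpha_n=d$, so that $c'=c_n$, take $azb'$ and $c'Td$.
\end{itemize}
Hence $z'=z$ and $\alpha_n=\beta_n$, which completes the induction.

There are uncountably many sequences $\alpha$ but only countably many maps $V(H)\to V(\Gamma)$. So no free graph contains all $G_\alpha$.
\end{proof}

\begin{remark}\label{disconnected}
For a finite disconnected graph $X$, a strongly universal $X$-minor-free graph exists only when $X$ consists of two isolated vertices. For edgeless $X$ this is clear. Otherwise let $C$ be a component with the most edges, and write $X=mC\cup X'$, where $X'$ has no component isomorphic to $C$. If $X'$ is non-empty, consider $mC$ and the disjoint union of $\aleph_0$ copies of $X'$. If $X'$ is empty, then $m\geq2$; consider $K_{|X|-1}$ and the disjoint union of $m-1$ copies of $C*\{v\}$, for some $v\in V(C)$. In each case both graphs are $X$-minor-free, but any graph containing both contains $X$. Hence the existence of a strongly universal graph is decidable for all finite $X$.
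\end{remark}

\begin{remark}
In the proof of Theorem \ref{main}, only Section \ref{sec:one} uses that a single connected graph is excluded rather than finitely many. If all excluded graphs are 2-connected, then there is no obstruction of order one, and that section is not needed. So Theorem \ref{main} also holds for every non-empty finite set of finite 2-connected excluded minors.
\end{remark}

\begin{remark}
We have not characterised the graphs $X$ that admit a weakly universal $X$-minor-free graph. Condition (ii) is sufficient for this, but by Diestel's example $K_{2,3}$ it is not necessary. We do not know whether the weak version of the problem is decidable.
\end{remark}

\end{document}
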